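\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Symmetry algebras on tori]{The symmetry algebras of holomorphic Cartan geometries on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

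\begin{document}

\begin{abstract}
We determine the possible symmetry algebras of holomorphic Cartan geometries, and of holomorphic locally homogeneous structures, on every complex torus $V/\Lambda$ of dimension $n$. A complex subspace of $V$ occurs if and only if it contains a nonzero period. It occurs for a model whose stabilizer has finitely many components if and only if it contains $n$ independent periods. In particular, the translation invariance conjecture of Dumitrescu and McKay fails on every torus of dimension at least two. We also give a necessary and sufficient condition on the model for invariance to hold, and prove their conjecture on compact parallelizable manifolds for all algebraic models.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How little symmetry can a holomorphic locally homogeneous structure on a complex torus have? For nonsingular foliations of codimension one the analogous question was answered by Ghys \cite{Ghys96}: some subtorus of codimension at most one always preserves the foliation. Motivated by this, Dumitrescu and McKay \cite{DM} conjectured that a holomorphic $(X,G)$-structure on a torus is preserved by every translation. Their main theorem asserts this in dimensions one and two, and they also assert it for nilpotent $G$. McKay had proved invariance for parabolic geometries \cite{McKay}. Later Biswas and Dumitrescu \cite{BD} stated it for all holomorphic Cartan geometries, flat or not, such that $G$ has a locally faithful holomorphic linear representation.

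The conjecture is false, and the theorems just quoted from \cite{DM} and \cite{BD} need an extra hypothesis on the model.

\begin{example}\label{ex:first}
Let $E$ be an elliptic curve and $X=\C^*\times E$. The affine group $G=\C^*\ltimes\C$ acts transitively and effectively on $X$ by
\[
(a,b)\cdot(x,y)=(ax,\,y+bx).
\]
The quotient of $X$ by the element $(2,0)\in G$ is the torus $(\C^*/2^{\Z})\times E$, which therefore has an $(X,G)$-structure. A nonzero translation of $E$ does not agree with an element of $G$ on any open set, so it does not preserve the structure.
\end{example}

Here the stabilizer of a point is an infinite discrete group. Example~\ref{ex:second} below has $X=\C^2$ and connected stabilizer.

We find the exact amount of symmetry that survives, on each torus and in each dimension $n$, for flat and curved geometries alike. There is always a circle of translations preserving the geometry. If the stabilizer has finitely many components, there is a real subtorus of dimension $n$. Nothing more is true: these conditions characterize the possible symmetry algebras (Theorem~\ref{thm:main}).

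A second conjecture of \cite{DM} concerns compact quotients $P/\Gamma$ of complex Lie groups: locally homogeneous structures should lift to right invariant structures on $P$. It is proved there for algebraic models when $P/\Gamma$ has algebraic dimension zero, extending a result of Ghys on tensors \cite{Ghys95}. We prove it for algebraic models on every $P/\Gamma$, with curvature allowed, as part of a criterion which decides the question for each model (Theorem~\ref{thm:models}). For linear algebraic models on tori, this invariance is due to Biswas and Dumitrescu \cite{BD}.

As in \cite{BD}, we study the adjoint bundle of the geometry. We show that it is holomorphically trivial. The failure of invariance is then measured by a holomorphic $1$-form, and we bound the rank of its group of periods.

\section{Notation and main results}

We follow the conventions of \cite{DM}. In a \emph{complex homogeneous space} $(X,G)$, the complex Lie group $G$ is connected and its action on $X$ is holomorphic, transitive and effective. We write $n=\dim_\C X\ge1$, let $H$ be the stabilizer of a point, and let $\fh\subset\fg$ be the Lie algebras.

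A \emph{holomorphic Cartan geometry} on $M$ modelled on $(X,G)$ is a holomorphic principal $H$-bundle $B\to M$ with a holomorphic $\fg$-valued $1$-form $\omega$ on $B$. The form is $H$-equivariant, is an isomorphism at each point, and is the Maurer--Cartan form on the fibers. A \emph{symmetry} is a biholomorphism of $M$ which lifts to a bundle automorphism preserving $\omega$. The flat Cartan geometries are the $(X,G)$-structures, and their symmetries are the maps given in charts by elements of $G$ \cite{Sharpe}.

Let $T=V/\Lambda$ be a complex torus of dimension $n$; the elements of $\Lambda$ are its \emph{periods}. The \emph{symmetry algebra} of a geometry on $T$ is the largest complex subspace of $V$ all of whose translations are symmetries. The \emph{rank} of a subgroup of a vector space is the dimension of its span over $\mathbb{Q}$.

\begin{theorem}\label{thm:main}
Let $T=V/\Lambda$ be a complex torus of dimension $n\geq1$ and let $W\subset V$ be a complex subspace.
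\begin{enumerate}
\item $W$ is the symmetry algebra of some holomorphic Cartan geometry on $T$ if and only if $W\cap\Lambda\ne0$.
\item $W$ is the symmetry algebra of some holomorphic Cartan geometry on $T$ for which $H$ has finitely many components if and only if $\rk(W\cap\Lambda)\ge n$.
\end{enumerate}
In both cases the geometry can be chosen flat. In the second case we can moreover take $X=\C^n$, with $G$ a group of affine transformations.
\end{theorem}

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item On every complex torus of positive dimension, the least dimension of the symmetry algebra of a holomorphic locally homogeneous structure is one.
\item If $H$ has finitely many components, the symmetry algebra has dimension at least $\lceil n/2\rceil$. This bound is attained for every $n$.
\item All geometries on $T$ for which $H$ has finitely many components are translation invariant if and only if any $n$ periods independent over $\Z$ are independent over $\C$. This holds for a very general torus. For $n=2$ it holds just when $T$ contains no elliptic curve.
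\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take the complex line through a period. For (2), periods independent over $\Z$ are independent over $\R$; equality is attained by a subtorus of dimension $\lceil n/2\rceil$ in a product of elliptic curves. The condition in (3) says that no proper subspace contains $n$ independent periods. It amounts to the nonvanishing of countably many nonzero polynomials in the period matrix.
\end{proof}

Next we fix the model. Let $N$ be the linear algebraic group of automorphisms of $\fg$ which preserve $\fh$, and let $\fn$ be its Lie algebra. By effectiveness $\Ad\colon H\to N$ is injective, so we regard $H$ as a Lie subgroup of $N$, possibly not closed. Then $\fh$ is an ideal of $\fn$, and the identity component $H^0$ is normal in $N$. A map to the coset space $N/H$ is called \emph{holomorphic} if it lifts locally to holomorphic maps to $N$.

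Let $P$ be a connected, simply connected complex Lie group of dimension $n$, and let $\Gamma$ be a discrete cocompact subgroup. A geometry on $P/\Gamma$ is \emph{right invariant} if its pullback to $P$ is preserved by all right translations. For tori this means translation invariant.

\begin{theorem}\label{thm:models}
Let $(X,G)$ be a complex homogeneous space and $M=P/\Gamma$, both of dimension $n$.
\begin{enumerate}
\item All holomorphic Cartan geometries on $M$ modelled on $(X,G)$ are right invariant if and only if all holomorphic maps $M\to N/H$ are constant.
\item This is so whenever $H$ is an algebraic subgroup of $N$. In particular it is so if $(X,G)$ is algebraic, or if $G$ is nilpotent and $H$ has finitely many components.
\item If $H$ has finitely many components, each such geometry is right invariant under a connected normal subgroup of $P$ which contains $[P,P]$ and has codimension at most $n/2$. In particular it is right invariant if $P$ is perfect.
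\end{enumerate}
\end{theorem}

Finally, the conjecture for tori becomes true for every model after one canonical enlargement of the group. Let $\tilde G$ be the universal covering group of $G$ and $H_1\subset\tilde G$ the connected subgroup with Lie algebra $\fh$. Then $\tilde X=\tilde G/H_1$ is the universal covering space of $X$. The group $N$ acts on $\tilde G$ preserving $H_1$, so $\tilde G\rtimes N^0$ acts on $\tilde X$. Let $G^\sharp$ be its effective quotient. It is a connected complex Lie group in which the image of $\tilde G$ is normal.

\begin{theorem}\label{thm:enlarge}
The developing map of any holomorphic $(X,G)$-structure on $V/\Lambda$ lifts to an orbit map $v\mapsto t(v)\tilde x_0\in\tilde X$, for some morphism of complex Lie groups $t\colon V\to G^\sharp$. In particular, if $X$ is simply connected, the induced $(X,G^\sharp)$-structure is translation invariant.
\end{theorem}

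We use the following standard facts about Lie groups \cite{HN}. The fundamental group of a connected Lie group is generated by that of a maximal compact torus. A closed connected normal subgroup of a simply connected Lie group is simply connected, and so is the quotient. A holomorphic map to $N$ with values in $H$ is holomorphic as a map to $H$.

\section{Structures with few symmetries}

For a local biholomorphism $\delta\colon V\to X$, let $Z(\delta)$ be the group of $v\in V$ for which there is a $g\in G$ with $\delta(z+v)=g\delta(z)$ for all $z$. If $\Lambda\subset Z(\delta)$, then $\delta$ is the developing map of an $(X,G)$-structure on $T$, and $Z(\delta)$ is the group of translations preserving it.

\begin{proposition}\label{prop:construct}
The conditions on $W$ in Theorem~\ref{thm:main} are sufficient, with flat geometries of the kind stated there.
\end{proposition}

\begin{proof}
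For $W=V$ take the translation structure, so suppose that $W\neq V$. Let $q\colon V\to V/W$ be the projection. The group $q(\Lambda)$ is free abelian of rank $2n-\rk(W\cap\Lambda)$ and spans $V/W$ over $\R$. We shall construct $\delta$ with $Z(\delta)=W+\Lambda$. Since $q(\Lambda)$ is countable, the symmetry algebra is then $W$. Recall that two linear surjections onto the same space, from spaces of equal dimension, differ by an isomorphism.

Suppose that $\rk(W\cap\Lambda)\ge n$. Then $q(\Lambda)$ has a generating family of $n$ elements, which we lift to a complex basis of $V$. The group $D$ generated by this basis satisfies $W+D=W+\Lambda$. Choose coordinates in which $D=2\pi i\Z^n$, and write $e^z=(e^{z_1},\dots,e^{z_n})$. Let $X=\C^n$ and let $G=(W/W\cap D)\ltimes\C^n$ act by
\[
x\mapsto e^w x+b,\qquad w\in W,\ b\in\C^n,
\]
with coordinatewise multiplication. The stabilizer of $0$ is connected. For $\delta(z)=e^z$ we have $\delta(z+v)=e^v\delta(z)$. Multiplication by $e^v$ belongs to $G$ just when $v\in W+D$, so $Z(\delta)=W+\Lambda$.

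Now suppose only that $W\cap\Lambda\ne0$. Choose a complex complement $U$ to $W$ and a nonzero linear form $\ell$ on $V$ vanishing on $U$. Choose generators $a_1,\dots,a_{2n-1}$ of $q(\Lambda)$. Since $\dim_\R V/W\le 2n-2$, we can order them so that the first $2n-2$ span $V/W$ over $\R$. As $q(\ker\ell)=V/W$, these lift to a real basis $d_1,\dots,d_{2n-2}$ of $\ker \ell$. As $\ell|_W\neq0$, we can lift $a_{2n-1}$ to a vector $d_{2n-1}$ with $\ell(d_{2n-1})=2\pi i$. The $d_k$ are independent over $\R$, so they generate a discrete group $D$. We have $W+D=W+\Lambda$ and $e^{\ell}=1$ on $D$.

The transformations
\[
g_{w,u}(z)=z+w+e^{\ell(z)}u,\qquad w\in W,\ u\in U,
\]
satisfy $g_{w,u}\,g_{w',u'}=g_{w+w',\,u'+e^{\ell(w')}u}$. They form a connected complex Lie group, which acts transitively on $V$ and commutes with the translations in $D$. Let $G$ be its effective quotient acting on $X=V/D$, and let $\delta\colon V\to X$ be the projection. Then $v\in Z(\delta)$ just when, for some $w$ and $u$, the vector $v-w-e^{\ell(z)}u$ lies in $D$ for all $z$. This forces $u=0$, so $Z(\delta)=W+D=W+\Lambda$.
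\end{proof}

\begin{example}\label{ex:second}
Let $G$ act on $X=\C^2$ by $(x,y)\mapsto(e^tx+b_1,\,e^{it}y+b_2)$, for $t,b_1,b_2\in\C$. This is a closed subgroup of the affine group. The quotient of $(\C^*)^2\subset X$ by $\{(e^t,e^{it}):t\in\Z[i]\}$ is a complex torus with an $(X,G)$-structure. Multiplication by an element of $(\C^*)^2$ is a symmetry only if that element has the form $(e^t,e^{it})$. So the symmetry algebra is a line.

The quotient of the Zariski closure of $G$ by $G$ is an elliptic curve. This is the situation which the reduction to algebraic models in \cite{DM} has to exclude. The argument of \cite{BD} uses the compatibility of canonical flat connections with the inclusion $H\subset G$, which is available for algebraic subgroups but not in general.
\end{example}

\begin{example}\label{ex:nilpotent}
Give $\C^3$ the Heisenberg product
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'-yx').
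\]
Let $X$ be the quotient by the subgroup $\Z[i]^3$, let $G$ be the effective quotient of the Heisenberg group acting on $X$, and let $\delta\colon\C^3\to X$ be the projection. Since $v+2u=uvu$, the group $Z(\delta)$ is the sum of $2\Z[i]^3$ and the $z$-axis. So $\C^3/2\Z[i]^3$ has an $(X,G)$-structure, with $G$ nilpotent, whose symmetry algebra is a line.

Here, as in Example~\ref{ex:first}, the lift of the developing map to the group is equivariant only up to right multiplication by the stabilizer. The lemma on discrete stabilizers in \cite{DM} does not allow for this.
\end{example}

\section{The adjoint bundle}

Define $N$-invariant subspaces of $\fg$ by
\[
\fh_{-1}=\fg,\qquad \fh_0=\fh,\qquad \fh_{k+1}=\{\xi\in\fh_k:[\fg,\xi]\subset\fh_k\}\quad(k\ge0).
\]
This standard filtration stabilizes at an ideal of $\fg$ contained in $\fh$. By effectiveness, that ideal is zero.

\begin{lemma}\label{lem:torus}
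A compact torus in $N$ has real dimension at most $n$.
\end{lemma}

\begin{proof}
For $k\ge0$ the bracket embeds $\fh_k/\fh_{k+1}$ equivariantly in $\operatorname{Hom}(\fg/\fh,\fh_{k-1}/\fh_k)$. By induction, an element of $N$ acting trivially on $\fg/\fh$ acts trivially on each $\fh_k/\fh_{k+1}$, so it is unipotent. Hence a compact torus in $N$ acts faithfully on $\fg/\fh\cong\C^n$.
\end{proof}

The \emph{adjoint bundle} of a Cartan geometry $(B,\omega)$ on $M$ is $A=B\times^H\fg$. Its sections are the equivariant functions $s\colon B\to\fg$. It has a fiberwise Lie bracket, a holomorphic connection $\nabla s=ds+[\omega,s]$, and a surjection $A\to TM$ with kernel $B\times^H\fh$ \cite{CS}.

\begin{lemma}\label{lem:parallel}
Over any open subset of $M$, a $\nabla$-invariant holomorphic subbundle of $A$ contained in $B\times^H\fh$ is zero.
\end{lemma}

\begin{proof}
Suppose that all local sections $s$ of the subbundle take values in $\fh_k$. Then so do $ds$ and $\nabla s$, and hence $[\omega,s]$. Since $\omega$ is onto $\fg$, the sections take values in $\fh_{k+1}$. Conclude by induction.
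\end{proof}

From now on $M=P/\Gamma$, and $\fp$ is the Lie algebra of $P$. The right invariant form $\mu_P=dp\,p^{-1}$ descends to $M$ and identifies $TM$ with $M\times\fp$. Since $M$ is compact, every holomorphic $1$-form on $M$ has constant coefficients in this frame. Its pullback to $P$ is therefore right invariant.

The next lemma rests on the known fact that $M$ carries a balanced metric \cite{AG}; we include the argument.

\begin{lemma}\label{lem:line}
If a line bundle on $M$ has a holomorphic connection, then a holomorphic section which is not identically zero vanishes nowhere.
\end{lemma}

\begin{proof}
Choose a global holomorphic frame $\beta_1,\dots,\beta_n$ of $\Omega^{n-1}_M$. By Stokes's theorem $\int_M d\beta_k\wedge\overline{d\beta_k}=0$, so $d\beta_k=0$. Thus $\Psi=i^{(n-1)^2}\sum_k\beta_k\wedge\bar\beta_k$ is closed, and it has positive integral over every hypersurface.

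Let $\sigma$ be the section. The meromorphic form $\eta=\nabla\sigma/\sigma$ is locally the logarithmic derivative of an equation for the divisor of $\sigma$, plus a holomorphic form. By the Poincar\'e--Lelong formula, $\bar\partial\eta$ is a nonzero multiple of the current of integration over this divisor. Since $\bar\partial\eta$ vanishes on the closed form $\Psi$, the divisor is empty.
\end{proof}

A \emph{framing} of the geometry is a holomorphic map $f\colon B\to N$ with $f(bh)=f(b)h$ for all $h\in H$.

\begin{proposition}\label{prop:framing}
For every holomorphic Cartan geometry on $M=P/\Gamma$, the adjoint bundle is holomorphically trivial and there is a framing.
\end{proposition}

\begin{proof}
Let $A_0\subset A$ be the common kernel of all global holomorphic sections of $A^*$. Over a dense open set it is a subbundle. The space $H^0(M,A^*)$ is stable under covariant differentiation along the global vector fields of $M$, and these span $TM$. So $A_0$ is $\nabla$-invariant. The global $1$-forms of $M$ pull back to sections of $A^*$, so $A_0\subset B\times^H\fh$. By Lemma~\ref{lem:parallel}, $A_0=0$ on that open set.

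Hence some global sections of $A^*$ form a basis at one point. Their wedge product is a section of $\det A^*$, which has a holomorphic connection. By Lemma~\ref{lem:line} they form a basis at every point, so $A$ is trivial.

Each $b\in B$ identifies $\fg$ with a fiber of $A$. Choose the trivialization $A=M\times\fg$ to agree with this identification at one point $b_0$. Each $b$ then gives an element $f(b)\in\GL(\fg)$, with $f(b_0)=1$ and $f(bh)=f(b)h$. The fiberwise bracket and the projection $A\to TM=M\times\fp$ are now holomorphic maps from $M$ to vector spaces, so they are constant. Therefore $f(b)$ preserves the bracket of $\fg$ and the subspace $\fh$.
\end{proof}

\section{The symmetry group}\label{sec:symmetry}

Any framing $f$ trivializes $A$, by sending a section $s$ to the function $fs$ on $M$. Write $\nabla=d+\alpha$ in this trivialization. Then
\begin{equation}\label{eq:frame}
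\ad\omega=f^{-1}df+f^{-1}\alpha f,\qquad \omega\bmod\fh=f^{-1}\theta,
\end{equation}
where $\alpha$ and $\theta$ are holomorphic $1$-forms on $M$, and $\theta\colon TM\to\fg/\fh$ is an isomorphism at each point. These equations determine $\omega$, because $\fh$ contains no nonzero central element of $\fg$. The framing descends to a holomorphic map $F\colon M\to N/H$. We use the same letters for pullbacks to $P$.

\begin{lemma}\label{lem:symmetry}
Right translation by $r\in P$ is a symmetry of the pulled back geometry if and only if $F(pr)=F(p)$ for all $p\in P$.
\end{lemma}

\begin{proof}
If $F(pr)=F(p)$ for all $p$, the translation has a unique lift $R$ to the bundle with $f\circ R=f$. This lift is holomorphic and $H$-equivariant. It preserves $\alpha$ and $\theta$, which are right invariant, so by \eqref{eq:frame} it preserves $\omega$.

Conversely, let $R$ be a lift preserving $\omega$. Then $f'=f\circ R$ satisfies \eqref{eq:frame} with the same $\alpha$ and $\theta$. Put $\nu=f^{-1}f'$. The first equation gives $d\nu+[\ad\omega,\nu]=0$, and the second shows that $\nu$ acts trivially on $\fg/\fh$. So $\nu-1$ is a parallel endomorphism of $A$ with image in $B\times^H\fh$. By Lemma~\ref{lem:parallel} it vanishes. Thus $f\circ R=f$ and $F(pr)=F(p)$.
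\end{proof}

When $P$ is abelian, the lift $R$ commutes with $\Gamma$ by uniqueness. So a translation is a symmetry on $P$ just when it is one on $M$.

The $\fn$-valued form $df\,f^{-1}$ on $B$ is $H$-invariant, and it maps each vertical tangent space isomorphically onto $\fh$. Modulo $\fh$ it descends to a holomorphic $1$-form on $M$. Hence
\begin{equation}\label{eq:phi}
df\,f^{-1}\bmod \fh=\varphi\circ\mu_P
\end{equation}
for a linear map $\varphi\colon\fp\to\fn/\fh$. The Maurer--Cartan equations of $P$ and $N$ show that $\varphi$ is a morphism of Lie algebras.

\begin{lemma}\label{lem:kernel}
For $w\in\ker\varphi$, right translation by $\exp w$ is a symmetry.
\end{lemma}

\begin{proof}
Lift the path $p\exp(tw)$ to a path $b(t)$ in the bundle. On its velocity, $\varphi\circ\mu_P$ takes the value $\varphi(\Ad(p)w)$, which is zero since $\ker\varphi$ is an ideal. So the right logarithmic derivative of $f(b(t))$ lies in $\fh$. As $N$ preserves $\fh$, so does the left one. Hence $f(b(t))$ stays in $f(b(0))H$, and Lemma~\ref{lem:symmetry} applies.
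\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}, parts (1) and (2)]
If all holomorphic maps $M\to N/H$ are constant, all geometries are right invariant by Proposition~\ref{prop:framing} and Lemma~\ref{lem:symmetry}.

Conversely, let $F\colon M\to N/H$ be holomorphic and nonconstant. Then
\[
B=\{(m,\nu)\in M\times N:\nu H=F(m)\}
\]
is a holomorphic principal $H$-bundle, and $f(m,\nu)=\nu$ is equivariant. Define $\varphi$ by \eqref{eq:phi} and lift it to a linear map $\hat\varphi\colon\fp\to\fn$. The form $df\,f^{-1}-\hat\varphi\circ\mu_P$ takes values in $\fh$, which we now view inside $\fg$. Choose a linear map $\vartheta\colon\fp\to\fg$ which is an isomorphism modulo $\fh$, and set
\[
\omega=f^{-1}\cdot\bigl(\vartheta\circ\mu_P+(df\,f^{-1}-\hat\varphi\circ\mu_P)\bigr).
\]
This form is $H$-equivariant and is the Maurer--Cartan form on the fibers. Modulo $\fh$ it identifies $TM$ with $\fg/\fh$. So it defines a Cartan geometry with framing $f$. By Lemma~\ref{lem:symmetry} this geometry is not right invariant.

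Suppose that $H$ is algebraic in $N$. Then $H^0$ is a normal algebraic subgroup, so $N/H^0$ is affine \cite[Theorem 6.8]{Borel}. Its quotient $N/H$ by the finite group $H/H^0$ is affine too, so holomorphic maps $M\to N/H$ are constant. If $(X,G)$ is algebraic, $\Ad H$ is the image of a morphism of algebraic groups. If $G$ is nilpotent, $\Ad H^0$ is a connected complex unipotent group, so it is algebraic, and so is any finite extension of it.
\end{proof}

\section{Stabilizers with finitely many components}\label{sec:finite}

We first describe the periods of $\varphi$, for arbitrary $H$. Normalize the framing so that $f(b_0)=1$ at a point $b_0$ over the base point of $M$. Let $\fj\subset\fn$ be the preimage of $\varphi(\fp)$, let $J\subset N$ be the connected Lie subgroup with Lie algebra $\fj$, and let $\tilde J$ be its universal covering group. Let $Q$ be the simply connected group with Lie algebra $\fj/\fh=\varphi(\fp)$. We have surjective morphisms
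\[
\Phi\colon P\to Q,\qquad \chi\colon\tilde J\to Q
\]
integrating $\varphi$ and the projection. Let $\hat H\subset\tilde J$ be the preimage of $H\cap J$.

\begin{lemma}\label{lem:periods}
We have $\Phi(\Gamma)\subset\chi(\hat H)$. If $H$ has finitely many components, then $\Phi(\Gamma')\subset\chi(\pi_1(J))$ for a subgroup $\Gamma'\subset\Gamma$ of finite index.
\end{lemma}

\begin{proof}
Given $\gamma\in\Gamma$, take a path $p(t)$ in $P$ from $1$ to $\gamma$. It projects to a loop in $M$, which we lift to a path $b(t)$ in $B$ from $b_0$ to some $b_0h$. By \eqref{eq:phi}, $f(b(t))$ is a path in $J$ from $1$ to $h$. Lift it to a path $j(t)$ in $\tilde J$ starting at $1$, so that $j(1)\in\hat H$. The paths $\chi(j(t))$ and $\Phi(p(t))$ start at $1$ and have the same right logarithmic derivative, again by \eqref{eq:phi}. Hence $\Phi(\gamma)=\chi(j(1))$.

If $H$ has finitely many components, then $B/H^0\to M$ is a finite covering. For $\gamma$ in a subgroup of finite index we can therefore choose $b(t)$ closed, and then $j(1)\in\pi_1(J)$.
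\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}(3) and Theorem~\ref{thm:main}(2)]
The group $\pi_1(J)$ is central in $\tilde J$, so $\Phi(\Gamma')$ is central in $Q$. Thus $\Ad\circ\,\Phi$ descends to a holomorphic matrix-valued function on the compact manifold $P/\Gamma'$, and is constant. So $Q$ is abelian, that is, a vector space.

By Lemma~\ref{lem:torus}, $\pi_1(J)$ is generated by $n$ elements. Therefore
\[
\rk\Phi(\Gamma)\le n.
\]
Since $\Gamma$ is cocompact, $\Phi(\Gamma)$ spans $Q$ over $\R$, so $\dim_\C Q\le n/2$. The group $\ker\Phi$ is connected and normal, and contains $[P,P]$. It acts by symmetries by Lemma~\ref{lem:kernel}. This proves Theorem~\ref{thm:models}(3).

On a torus, $\Phi=\varphi$, and the same inequality gives $\rk(\Lambda\cap\ker\varphi)\ge n$. The symmetry algebra contains $\ker\varphi$. Together with Proposition~\ref{prop:construct}, this proves Theorem~\ref{thm:main}(2).
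\end{proof}

\begin{example}
Theorem~\ref{thm:models}(3) needs the hypothesis on $H$ even for $P=\SL(2,\C)$. Take $X=M=P/\Gamma$ with its tautological structure, $G$ being the effective quotient of $P$. If right translation by $r$ is a symmetry, then $pr\Gamma=gp\Gamma$ for some $g\in P$ and all $p$. So $p^{-1}g^{-1}pr$ is a constant element of $\Gamma$. Hence $g$ is central and $r\in\pm\Gamma$.
\end{example}

\section{Arbitrary stabilizers}

Let $\fz$ be the center of $\fg$. The following estimate involves only the model.

\begin{proposition}\label{prop:rank}
Let $\fh\subset\fj\subset\fn$ be a subalgebra such that $\fj/\fh$ is abelian and $\fj$ annihilates $\fz$. Define $\chi\colon\tilde J\to\fj/\fh$ and $\hat H$ as in Section~\ref{sec:finite}. Then $\rk\chi(\hat H)\le 2n-1$.
\end{proposition}

\begin{proof}
\emph{Step 1: a discrete group of deck transformations.}
The group $\tilde G\rtimes\tilde J$ acts on $\tilde X=\tilde G/H_1$ by $(g,j)\cdot xH_1=g\,j(x)H_1$. Let $L$ be its quotient by the identity component of the kernel of this action. Then $L$ is simply connected. Its Lie algebra $\fl$ is an algebra of holomorphic vector fields on $\tilde X$ containing $\fg$ as an ideal.

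The kernel of $\fg\rtimes\fj\to\fl$ is $\{(\xi,-\ad\xi):\xi\in\fh\}$. Indeed these elements act trivially, while any element acting trivially must vanish at the base point and commute with $\fg$. So $\fl/\fg=\fj/\fh$, and $\chi$ induces a morphism $\chi\colon L\to\fj/\fh$ which is trivial on $\tilde G$. Our hypotheses give
\[
[\fl,\fl]\subset\fg,\qquad [\fl,\fz]=0.
\]

Let $\Delta\subset L$ consist of the elements which act as deck transformations of $\tilde X\to X$. It is closed with zero Lie algebra, so discrete. Suppose that $j\in\hat H$ lies over $h\in H$, and lift $h$ to $\tilde h\in\tilde G$. Then $(\tilde h^{-1},j)$ acts by $xH_1\mapsto x\tilde h^{-1}H_1$, which is a deck transformation. Hence $\chi(\hat H)\subset\chi(\Delta)$, and it suffices to bound $\rk\chi(\Delta)$.

Let $C\subset L$ be the kernel of the adjoint action on $\fg$, with Lie algebra $\fc$ of complex dimension $m$. Deck transformations preserve the vector fields of $\fg$, so $\Delta\subset C$. We have $[\fl,\fc]\subset\fc\cap\fg=\fz$, so that
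\begin{equation}\label{eq:nil}
[\fl,[\fl,\fc]]=0.
\end{equation}
A nonzero element of $\fc$ is a $\tilde G$-invariant vector field, so it has no zeros. Let $S$ be a maximal compact torus of $L/C\subset\GL(\fg)$, of real dimension $s$. The abelian group $C/C^0\cong\pi_1(L/C)$ is generated by $s$ elements.

\emph{Step 2: $m+s\le n$.}
The Lie algebra of $S$ consists of commuting semisimple operators on $\fg$ with imaginary eigenvalues. Its complex span in $\fl/\fc$ therefore has complex dimension $s$, and consists of commuting semisimple operators. Let $\fe\subset\fl$ be the preimage of this span. It has dimension $m+s$. It is nilpotent, by \eqref{eq:nil} and because $[\fe,\fe]\subset\fc$.

Choose $x\in\tilde X$ at which the evaluation map $\fe\to T_x\tilde X$ has maximal rank, and write $\fe(x)$ for its image. We show that this map is injective. Suppose that $\xi\in\fe$ vanishes at $x$, and let $\xi'$ be its linear part, an endomorphism of $T_x\tilde X$. Up to sign, $\xi'$ is induced by bracketing vector fields with $\xi$. So it is semisimple, since $T_x\tilde X$ is a quotient of $\fg$. It is nilpotent on $\fe(x)$, since $\fe$ is nilpotent.

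Evaluation has constant rank near $x$. So there is a holomorphic family $\xi_y\in\fe$, for $y$ near $x$, with $\xi_x=\xi$ and $\xi_y(y)=0$. Differentiating this identity at $y=x$ gives $\xi'(T_x\tilde X)\subset\fe(x)$. Thus $\xi'$ is nilpotent as well as semisimple, and $\xi'=0$.

It follows that $\ad\xi$ strictly raises the order of vanishing at $x$ of vector fields. Since $\fg$ has finite dimension, $\ad\xi$ is nilpotent on $\fg$. It is also semisimple on $\fg$, so $\xi\in\fc$. As $\xi$ has a zero, $\xi=0$.

\emph{Step 3: counting.}
The group $C^0$ is closed, connected and normal in $L$, so it is simply connected. It is nilpotent by \eqref{eq:nil}. We use Malcev's theory \cite[Chapter II]{Raghunathan}. A discrete subgroup of a simply connected nilpotent Lie group is finitely generated and torsion free, and its Hirsch length is at most the real dimension of the group. In the case of equality it is a lattice, and if that lattice is abelian then so is the Lie group.

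Apply this to $\Delta_0=\Delta\cap C^0$. Since $\Delta/\Delta_0$ embeds in $C/C^0$,
\[
\rk\chi(\Delta)\le\rk\chi(\Delta_0)+s\le 2m+s\le m+n\le 2n.
\]
Suppose that $\rk\chi(\Delta)=2n$. Then $m=n$, $s=0$ and $\rk\chi(\Delta_0)=2n$. So $\Delta_0$ is a lattice in $C^0$. The kernel of $\chi$ on $\Delta_0$ is torsion free of Hirsch length zero, hence trivial. Therefore $\Delta_0$ is abelian, and so is $\fc$.

A basis of $\fc$ is now a commuting frame on $\tilde X$. Any vector field commuting with this frame has constant coefficients in it, so $\fg\subset\fc$. Thus $\fg=\fz$. Since $\fj$ annihilates $\fz$, we get $\fj=0$ and $\chi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Take a holomorphic Cartan geometry on $T=V/\Lambda$, with $f$, $\varphi$ and $\fj$ as in Section~\ref{sec:finite}. The algebra $\fj/\fh=\varphi(V)$ is abelian. Since $H$ acts trivially on $\fz$, the map $b\mapsto f(b)|_{\fz}$ descends to a holomorphic map $T\to\GL(\fz)$, which is constant. So the values of $df\,f^{-1}$, which make up $\fj$, annihilate $\fz$.

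By Lemma~\ref{lem:periods} and Proposition~\ref{prop:rank}, $\rk\varphi(\Lambda)\le2n-1$. Hence $\ker\varphi$ contains a nonzero period. By Lemma~\ref{lem:kernel}, so does the symmetry algebra. The converse is Proposition~\ref{prop:construct}.
\end{proof}

\section{Enlarging the model}

\begin{proof}[Proof of Theorem~\ref{thm:enlarge}]
After composing with an element of $G$, we can assume that the developing map lifts to $\tilde\delta\colon V\to\tilde X$ with $\tilde\delta(0)=H_1$. Use $\tilde\delta$ to view $\fg$ as an algebra of vector fields on $V$.

These vector fields are the projections of the parallel sections of $A$. Indeed, on the model, the vector field $\xi\in\fg$ is the projection of the parallel section $g\mapsto\Ad(g)^{-1}\xi$. In a framing they are therefore the fields $\theta^{-1}(u\bmod\fh)$, where $u\colon V\to\fg$ solves $du+\alpha u=0$. The forms $\alpha$ and $\theta$ have constant coefficients. So $\fg$ is invariant under translations, and every constant vector field normalizes $\fg$.

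Given a constant field $v$, choose $\xi\in\fg$ with $\xi(0)=v$. The field $\eta=v-\xi$ normalizes $\fg$ and vanishes at $0$, so bracketing with $\eta$ defines an element of $\fn$. Consequently some vector field of $G^\sharp$ vanishes at $\tilde\delta(0)$ and has the same brackets with $\fg$ as $\eta$. Its pullback differs from $\eta$ by a field which commutes with the transitive algebra $\fg$ and vanishes at $0$. That field is zero.

Thus each constant field on $V$ is the pullback of a unique element of the Lie algebra of $G^\sharp$. The resulting morphism of Lie algebras integrates to $t\colon V\to G^\sharp$, and $\tilde\delta(z+v)=t(v)\tilde\delta(z)$.
\end{proof}

\section{Conclusion}

The symmetry algebra of a holomorphic Cartan geometry on $V/\Lambda$ meets $\Lambda$ in a group of rank $2n$ when $\Ad H$ is algebraic, of rank at least $n$ when $H$ has finitely many components, and of rank at least $1$ in general. On each torus, every complex subspace satisfying one of these conditions is realized by a locally homogeneous structure of the corresponding kind.

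We have not considered the remaining conjecture of \cite{DM}, that a nonstandard complex structure on a real torus carries no holomorphic $(X,G)$-structure. Our method needs a trivial tangent bundle from the outset.

\end{document}
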